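\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\lt}{\mathfrak t}
\newcommand{\muC}{\mu_{\C}}
\newcommand{\Mmod}{M_{\textup{mod}}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inp}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title[Kirwan surjectivity with torus symmetry]{Kirwan surjectivity for
hyperk\"ahler manifolds with torus symmetry}
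\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The Kirwan map is shown to be surjective for tri-Hamiltonian torus actions
  on complete hyperk\"ahler manifolds of bounded curvature and finite
  topological type.  The main step is that a gradient line of the moment map
  cannot run off to infinity with finite energy, a statement that is false in
  K\"ahler geometry.  It also follows that all regular quotients are
  diffeomorphic.  As an application, the cohomology ring of a Dancer-Swann
  modification is determined in all degrees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kirwan's surjectivity theorem~\cite{Kirwan} underlies most calculations of the
cohomology of symplectic quotients.  It is a long-standing problem to decide
when its analogue holds for hyperk\"ahler quotients.  In this paper we prove
the analogue for torus actions on a class of manifolds that is defined by a
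curvature condition rather than by a particular construction.

Let $M$ be a complete hyperk\"ahler manifold with bounded curvature and finite
topological type, and let a torus $T$ act effectively with hyperk\"ahler moment
map~$\mu$.  We show that at each regular value $x$ the rational equivariant
cohomology of $M$ maps onto the cohomology of $\mu^{-1}(x)/T$, and that the
diffeomorphism type of this quotient does not depend on~$x$
(Theorem~\ref{thm:main}).  We do not assume that $M$ is algebraic, that it is a
quotient of a flat space, or that it has any given shape at infinity.  Its
injectivity radius may tend to zero.

The obstacle to Morse theory is that $\mu$ is rarely proper, so a gradient line
might leave every compact set while $\mu$ converges along it.  On complete
K\"ahler manifolds of bounded curvature this does happen, and surjectivity then
can fail.  We prove that in hyperk\"ahler geometry it does not happen
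(Theorem~\ref{thm:converge}).  The proof plays the complex moment map against
the real one.  Pluripotential theory shows that if the real moment map stays
small along an orbit for a long time, then the complex moment map is
exponentially small there.  On the other hand, the holomorphic symplectic form
shows that an escaping orbit would be followed by orbits for which this is
untrue.

We apply the result to the modification construction of Dancer and
Swann~\cite{DS}.  They computed the second Betti number of the modification of
a simply connected manifold.  Under our hypotheses we obtain the whole
cohomology ring.

We conclude with some examples.  These show that the torus cannot be replaced
by a general compact group.  We do not know whether the curvature bound can be
removed.

\section{The Kirwan map}
\label{sec:kirwan}

We begin by recalling the symplectic theory.  All cohomology will have rational
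coefficients.

For a Hamiltonian action with proper moment map, Kirwan~\cite{Kirwan} showed
that the norm-square of the moment map is an equivariantly perfect Morse
function.  Restriction of equivariant cohomology to the zero level is therefore
onto.  Perfection comes from the following fact
\cite[Proposition~13.4]{AB}.

\begin{lemma}
  \label{lem:AB}
  Let a torus $T$ act on a complex vector bundle $E$ over a connected
  manifold~$C$.  If some circle in $T$ acts trivially on $C$ and fixes no
  non-zero vector of~$E$, then the equivariant Euler class of $E$ is not a zero
  divisor in $H_T^*(C)$.
\end{lemma}

Properness cannot be traded for a curvature bound.  Give
$\Sigma=\R\times S^1$ the metric $ds^2+(\cosh s)^{-2}d\theta^2$, which is
complete with bounded curvature and finite area.  The diagonal circle action on
$\Sigma\times\C$ is free with contractible orbit space.  However, the moment
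map on $\Sigma$ is bounded, so the symplectic quotient of $\Sigma\times\C$ at a
suitable level is an annulus, and its first cohomology is missed.

Now let $(M,g,I_1,I_2,I_3)$ be a connected hyperk\"ahler manifold of dimension
$4n$, with K\"ahler forms $\omega_a=g(I_a\cdot,\cdot)$.  For a unit vector
$u\in\R^3$ we put $I_u=\sum u_aI_a$.  Suppose a torus $T$ acts preserving this
structure, and write $X_\xi$ for the vector field generated by $\xi\in\lt$.
The action is \emph{tri-Hamiltonian} if there is an invariant map
$\mu\colon M\to\lt^*\otimes\R^3$ with
\begin{equation*}
  \operatorname{grad}\inp{\mu_a}{\xi}=I_aX_\xi,\qquad a=1,2,3.
\end{equation*}
The orbits are isotropic for each $\omega_a$, so $I_aX_\xi$ is orthogonal to
$I_bX_\eta$ when $a\ne b$.  Hence $d\mu$ is onto at $q$ exactly when the Lie
algebra $\lt_q$ of the stabiliser of $q$ is zero.  For a regular value $x$, the
quotient $\mu^{-1}(x)/T$ is a hyperk\"ahler orbifold~\cite{HKLR}, and
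restriction defines the \emph{Kirwan map}
\begin{equation*}
  \kappa\colon H_T^*(M)\to H_T^*(\mu^{-1}(x))=H^*(\mu^{-1}(x)/T).
\end{equation*}

For linear torus actions, surjectivity of $\kappa$ goes back to
Konno~\cite{Konno}.  Jeffrey, Kiem \& Kirwan~\cite{JKK} gave a Morse-theoretic
criterion for surjectivity in which control of the gradient flow is among the
hypotheses, and Fisher~\cite{Fisher} established such control for linear torus
actions.  For non-abelian groups, McGerty \& Nevins proved surjectivity for
quiver varieties~\cite{MN1} and found complete examples where it
fails~\cite{MN2}.

\begin{definition}
  If $\lt_q\ne0$, the \emph{wall} of $q$ is the set of those
  $y\in\lt^*\otimes\R^3$ that agree with $\mu(q)$ on~$\lt_q$.
\end{definition}

Walls are affine subspaces of codimension at least three, and every critical
value lies on one.  The wall of $q$ depends only on $\lt_q$ and on the
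component through $q$ of the fixed set of $\exp\lt_q$.  We say that $M$ has
\emph{finite topological type} if $H_*(M,\mathbb Z)$ is finitely generated.  In
that case only finitely many stabilisers occur~\cite{Mann}, and the total Betti
number of the fixed set of any subtorus is at most that of $M$
\cite[\S III.10]{Bredon}.  So there are only finitely many walls.

\section{Killing fields}
\label{sec:killing}

From now on $M$ is complete.  Let $X\not\equiv0$ be a Killing field preserving
the hyperk\"ahler structure; its orbits need not be closed.  The endomorphism
$A=\nabla X$ is skew, commutes with each $I_a$, and satisfies
$\nabla_vA=R(v,X)$.

Put $I_0=1$.  For all tangent vectors $v,w$ we have
\begin{equation}
  \label{eq:trace}
  \sum_{a=0}^3g(R(I_av,w)w,I_av)=0.
\end{equation}
Indeed, by the Bianchi identity the terms $a=0,1$ add up to
$g(R(v,I_1v)I_1w,w)$.  Replacing $v$ by $I_2v$ gives the other two terms, and
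changes the sign of $R(v,I_1v)$.

This identity allows a comparison argument along quaternionic lines, similar to
that used by Liu~\cite{Liu} along complex lines.

\begin{proposition}
  \label{prop:growth}
  Let $r$ be the distance from a point $o\in M$.  Then $\abs X\leqslant C(1+r)$
  for some constant $C$.  In particular, each vector field $I_uX$ is complete.
\end{proposition}

\begin{proof}
  For a unit vector $v$ write $\Delta_vh=\sum_{a=0}^3\Hess h(I_av,I_av)$.  Put
  $f=\abs X^2$.  By~\eqref{eq:trace} we have $\Delta_vf=8\abs{Av}^2$, whereas
  \begin{equation*}
    \sum_{a=0}^3df(I_av)^2=4\sum_{a=0}^3g(I_aAv,X)^2\leqslant4\abs{Av}^2f.
  \end{equation*}
  Hence $V=1/f$ satisfies $\Delta_vV\leqslant0$ wherever $X\ne0$.

  Choose $c>0$ with $V\geqslant c$ on $\{r\leqslant1\}$, and let $b>2$.  We
  claim that $V\geqslant cr^{-b}$ for $r\geqslant1$.  If not, $V-cr^{-b}$
  attains a negative minimum at a point $p$ with $r(p)>1$ and $X(p)\ne0$.  Take
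  a minimal geodesic from $o$ to $p$, with unit tangent $v$ at~$p$, and let $o'$
  be its point at distance $\varepsilon$ from $o$.  The function
  $\tilde r=\varepsilon+d(o',\cdot)$ is smooth near $p$, and
  $\tilde r\geqslant r$ with equality at $p$.  So $V-c\tilde r^{-b}$ has a local
  minimum at $p$.  Apply the second variation formula to linear multiples of
  the parallel fields extending $I_1v,I_2v,I_3v$.  The curvature terms cancel
  by~\eqref{eq:trace}, giving
  $\Delta_v\tilde r\leqslant3/(r-\varepsilon)$.  Thus
  \begin{equation*}
    \Delta_v\tilde r^{-b}\geqslant
    br^{-b-2}\Bigl(b+1-\frac{3r}{r-\varepsilon}\Bigr)>0
  \end{equation*}
  at $p$ for small $\varepsilon$, which is impossible at a minimum of
  $V-c\tilde r^{-b}$.  The result follows on letting $b\to2$.
\end{proof}

Suppose now that $X$ has a moment map $\mu\colon M\to\R^3$.  Write $I=I_1$ and
$\muC=\mu_2+i\mu_3$, and let $\varphi_t$ be the flow of
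$IX=\operatorname{grad}\mu_1$.  The function $\muC$ is $I$-holomorphic.  The
flow is holomorphic, commutes with that of $X$, and preserves $\omega_2$,
$\omega_3$ and~$\muC$.  Along it
\begin{equation}
  \label{eq:energy}
  \frac{d\mu_1}{dt}=\abs X^2.
\end{equation}
In a parallel frame along a flow line, the linearised flow is
\begin{equation}
  \label{eq:linear}
  \dot v=Bv,\qquad B=IA=\Hess\mu_1,
\end{equation}
and $X$ itself is a solution.  Note that $B$ anticommutes with $I_2$, so its
spectrum is symmetric about zero.

If the curvature is bounded by $R_0$, then along a flow line
\begin{equation}
  \label{eq:Bdot}
  \norm{\dot B}\leqslant R_0\abs X^2,\qquad
  \frac d{dt}\abs X^2\leqslant2\norm B\,\abs X^2.
\end{equation}
Integrating these in turn, using~\eqref{eq:energy}, we have:

\begin{lemma}
  \label{lem:lip}
  Suppose $M$ has bounded curvature, and let $U\subset M$ be relatively
  compact and $s\in\R$.  There is an $L>0$ such that if $q\in U$,
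  $t\geqslant0$ and $\mu_1(\varphi_tq)\leqslant s$, then $\norm B\leqslant L$
  and $\abs X\leqslant L$ at $\varphi_tq$, and
  $\norm{d\varphi_t}\leqslant e^{Lt}$ at~$q$.
\end{lemma}

\section{Gradient lines}
\label{sec:lines}

In this section $M$ has bounded curvature.  We fix a point $p$ with $X(p)\ne0$
such that $\mu_1$ is bounded above on the flow line $\gamma(t)=\varphi_t(p)$.
Our aim is to show that $\gamma$ converges.  Adding a constant to $\mu$, we may
assume that $\mu(\gamma(t))\to0$ as $t\to\infty$.  Thus $\muC=0$ and $\mu_1<0$
on~$\gamma$.

\subsection{Slow orbits}

Let $U$ be a relatively compact holomorphic coordinate ball about $p$ on which
$\omega_1=dd^c\rho$ with $\rho$ bounded, where $d^c\rho=-d\rho\circ I$.  Put
\begin{equation*}
  \Psi(q,t)=\rho(q)+\int_0^t\mu_1(\varphi_\tau q)\,d\tau,
\end{equation*}
regarded as a function of $(q,t+i\theta)\in U\times\C$.  Let
$\phi\colon U\times\C\to M$ be the holomorphic map that follows $IX$ for time
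$t$ and $-X$ for time $\theta$.  Both $\phi^*\omega_1$ and $dd^c\Psi$ have
contraction $-d(\mu_1\circ\phi)$ with $\partial/\partial\theta$.  Their
difference is a closed $(1,1)$-form, so it is pulled back from $U$, and it
vanishes on $U\times\{0\}$.  Hence
\begin{equation}
  \label{eq:potential}
  \phi^*\omega_1=dd^c\Psi.
\end{equation}

In particular $\Psi-3t$ is plurisubharmonic and independent of $\theta$.
Kiselman's minimum principle~\cite{Kiselman} says that the infimum of such a
function over a half-plane is plurisubharmonic in the remaining variables, or
identically $-\infty$.  We apply this to
\begin{equation*}
  \psi(q)=\inf_{t>0}\bigl(\Psi(q,t)-3t\bigr).
\end{equation*}
(Legendre transforms of this kind are familiar from the study of geodesic
rays~\cite{RWN}.)  Put $P=\{\psi=-\infty\}$.  Since $\mu_1$ increases along the
flow, $\mu_1(\varphi_tq)\leqslant3$ for all $q\in P$ and all~$t$.

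\begin{lemma}
  \label{lem:disc}
  The function $\muC$ is constant on every holomorphic disc in~$P$.
\end{lemma}

\begin{proof}
  Otherwise there is a holomorphic map $h$ from a disc to $P$ such that the
  derivative of $\muC\circ h$ is bounded away from zero.  Put
  $f_t=\abs X^2\circ\varphi_t\circ h$.  We have $\muC\circ\varphi_t=\muC$ and
  $\abs{d\muC}\leqslant2\abs X$, so $f_t>0$ and
  $(\varphi_th)^*\omega_1\geqslant cf_t^{-1}d\!A$ with $c>0$ independent
  of~$t$.  Let $\chi\geqslant0$ be a non-zero test function on the disc.
  By~\eqref{eq:potential}, for $t\geqslant0$,
  \begin{equation*}
    c\int\chi f_t^{-1}\,d\!A\leqslant\int\Psi(h(\cdot),t)\,dd^c\chi
    \leqslant C(1+t).
  \end{equation*}
  The Cauchy-Schwarz inequality now gives
  $\int\chi f_t\,d\!A\geqslant c'/(1+t)$, which is not integrable in $t$.  But
  by~\eqref{eq:energy} we have $\int_0^\infty f_t\,dt\leqslant3-\inf_U\mu_1$ at
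  each point of the disc.
\end{proof}

As $d\muC\ne0$ at $p$, it follows that $\psi$ is not identically $-\infty$.  We
need two facts about such plurisubharmonic functions, due to Nadel and Skoda
\cite[Proposition~5.7 and Lemma~5.6]{Demailly}.  For $k>0$, the germs of
holomorphic functions $h$ with $\abs h^2e^{-k\psi}$ locally integrable form a
coherent ideal sheaf~$\mathcal I_k$.  Also, $e^{-k\psi}$ is integrable near any
point where $\psi$ is finite, so the zero set of $\mathcal I_k$ lies in~$P$.

\begin{lemma}
  \label{lem:slow}
  There are constants $C,\beta>0$ such that, for $q$ near $p$ and
  $t\geqslant0$,
  \begin{equation*}
    \mu_1(\varphi_tq)\leqslant1\quad\Longrightarrow\quad
    \abs{\muC(q)}\leqslant Ce^{-\beta t}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Take $L$ from Lemma~\ref{lem:lip} with $s=3$, and put $k=4nL+1$.  By
  Lemma~\ref{lem:disc}, $\muC$ is constant on each irreducible component of the
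  zero set of $\mathcal I_k$.  It therefore vanishes on this set near $p$.  By
  the Nullstellensatz, $\abs{\muC}^{2N}e^{-k\psi}$ is integrable on a
  neighbourhood of $p$ for some $N\geqslant1$.

  Suppose $\mu_1(\varphi_tq)\leqslant1$.  The gradient of
  $\mu_1\circ\varphi_t$ is at most $Le^{Lt}$ at all points of $U$ where this
  function is at most~$3$.  Hence $\mu_1\circ\varphi_t\leqslant2$ on the
  coordinate ball $D$ about $q$ of radius $c\,e^{-Lt}$, where $c>0$ is small and
  independent of $q$ and $t$.  On $D$ we then have $\psi\leqslant\sup\rho-t$.
  The mean value inequality gives
  \begin{equation*}
    \abs{\muC(q)}^{2N}\leqslant Ce^{4nLt}\int_D\abs{\muC}^{2N}
    \leqslant C'e^{(4nL-k)t}\int_D\abs{\muC}^{2N}e^{-k\psi}
    \leqslant C''e^{-t}.\qedhere
  \end{equation*}
\end{proof}

\subsection{Convergence}

We now look for orbits that follow $\gamma$ but violate Lemma~\ref{lem:slow}.
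They are constructed by the Lyapunov-Perron method.

\begin{theorem}
  \label{thm:converge}
  Let $M$ be a complete hyperk\"ahler manifold of bounded curvature, and let
  $X$ be a tri-Hamiltonian Killing field with moment map~$\mu$.  Any integral
  curve of $I_1X$ on which $\mu_1$ is bounded above converges, as
  $t\to\infty$, to a zero of~$X$.
\end{theorem}

\begin{proof}
  We keep the notation above and work in a parallel frame along~$\gamma$.  By
  \eqref{eq:energy} and~\eqref{eq:Bdot}, $B(t)$ converges to a symmetric matrix
  $B_\infty$ with symmetric spectrum.  Choose $0<\delta<\beta/2$ so that the
  non-zero eigenvalues of $B_\infty$ have modulus at least $4\delta$.  The
  conclusion of Lemma~\ref{lem:slow} is carried by the flow to any later point
  of $\gamma$, with the same~$\beta$.  So we may assume that
  $\norm{B(t)-B_\infty}\leqslant\delta/4$ for all $t\geqslant0$.

  Let $b$ be $\delta$ or $-2\delta$, and let $\Pi_<$ and $\Pi_>$ be the
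  spectral projections of $B_\infty$ below and above~$b$.  For
  $0<S\leqslant\infty$ and a function $h$ on $[0,S)$ put
  $\norm h_b=\sup e^{-bt}\abs{h(t)}$ and
  \begin{equation*}
    \cG h(t)=\int_0^te^{(t-\tau)B_\infty}\Pi_<h(\tau)\,d\tau
    -\int_t^Se^{(t-\tau)B_\infty}\Pi_>h(\tau)\,d\tau.
  \end{equation*}
  Then $z=\cG h$ solves $\dot z=B_\infty z+h$.  Since $b$ is at distance at
  least $\delta$ from the spectrum,
  $\norm{\cG h}_b\leqslant2\delta^{-1}\norm h_b$.  In particular
  $\cG\circ(B-B_\infty)$ has norm at most~$\tfrac12$.

  Let $E_b$ be the space of solutions of~\eqref{eq:linear} with
  $\norm v_b<\infty$ on $[0,\infty)$.  For each $a$ in the image of $\Pi_<$,
  the equation $v=e^{tB_\infty}a+\cG((B-B_\infty)v)$ with $S=\infty$ has a
  solution in $E_b$, and $\Pi_<v(0)=a$.  So $\dim E_b$ is at least the number
  of eigenvalues below $b$, and by the symmetry of the spectrum
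  \begin{equation*}
    \dim E_\delta+\dim E_{-2\delta}\geqslant4n.
  \end{equation*}
  The form $\omega_2$ is constant on pairs of solutions, so it vanishes on
  $E_\delta\times E_{-2\delta}$.  Therefore $E_{-2\delta}$ is the
  $\omega_2$-orthogonal complement of~$E_\delta$.

  If $X\in E_{-2\delta}$, then the speed of $\gamma$ decays exponentially and
  the theorem follows.  Suppose not.  Then there is a $v\in E_\delta$ with
  $\norm v_\delta=1$ and
  \begin{equation*}
    d\mu_2(v)=\omega_2(X,v)\ne0.
  \end{equation*}

  By Lemma~\ref{lem:lip}, $X$ and $\nabla X$ are bounded along $\gamma$.  As $X$
  is a Jacobi field along every geodesic, $X$ and $\nabla^2X=R(\cdot,X)$ are
  bounded on the unit balls centred on $\gamma$.  Consider a curve
  $q(t)=\exp_{\gamma(t)}w(t)$ with $\abs w$ less than a small constant
  depending only on the curvature bound.  Its velocity is the end value of the
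  Jacobi field along $s\mapsto\exp_{\gamma(t)}sw(t)$ with initial data
  $(\dot\gamma,\dot w)$.  After parallel transport to $\gamma(t)$ we thus have
  \begin{equation*}
    \dot q=\dot\gamma+\dot w+O\bigl(\abs w^2(1+\abs{\dot w})\bigr),\qquad
    IX(q)=\dot\gamma+Bw+O(\abs w^2).
  \end{equation*}
  So $q(t)$ is a flow line exactly when
  \begin{equation}
    \label{eq:nonlinear}
    \dot w=Bw+\mathcal R(t,w),
  \end{equation}
  where $\mathcal R$ is smooth and $\abs{\mathcal R(t,w)}\leqslant C\abs w^2$
  uniformly in~$t$.  No bound on the injectivity radius is needed here.

  Take $b=\delta$ and $S$ large but finite, and put $\eta=e^{-2\delta S}$.  On
  the set of continuous $z$ on $[0,S]$ with
  $\norm z_\delta\leqslant\eta^{5/4}$, consider the map
  \begin{equation*}
    z\mapsto\cG\bigl((B-B_\infty)z+\mathcal R(\cdot,\eta v+z)\bigr).
  \end{equation*}
  For such $z$ we have
  $\abs{\eta v+z}\leqslant2\eta e^{\delta t}\leqslant2\eta^{1/2}$, and so
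  $\norm{\mathcal R(\cdot,\eta v+z)}_\delta\leqslant4C\eta^{3/2}$.  The image
  of $z$ has norm at most
  $\tfrac12\eta^{5/4}+8C\delta^{-1}\eta^{3/2}$, which is less than
  $\eta^{5/4}$ when $S$ is large.  The map is continuous and compact, so by
  Schauder's theorem it has a fixed point $z$.  Then $w=\eta v+z$
  solves~\eqref{eq:nonlinear}.

  Put $q=\exp_pw(0)$.  The point $\varphi_Sq$ is within $2\eta^{1/2}$ of
  $\gamma(S)$, so $\mu_1(\varphi_Sq)\leqslant1$.  By Lemma~\ref{lem:slow},
  $\abs{\mu_2(q)}\leqslant Ce^{-\beta S}$.  However
  \begin{equation*}
    \mu_2(q)=\eta\,d\mu_2(v)+O(\eta^{5/4}),\qquad\eta=e^{-2\delta S}.
  \end{equation*}
  As $2\delta<\beta$, this is a contradiction for large~$S$.
\end{proof}

Of course the theorem applies equally to each complex structure~$I_u$.

\section{Torus orbits}
\label{sec:orbits}

We return to a tri-Hamiltonian action of a torus $T$, with $M$ complete and of
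bounded curvature.  Fix $I=I_u$ and put $m=\sum u_a\mu_a\colon M\to\lt^*$.  The
fields $IX_\xi$ commute, and are complete by Proposition~\ref{prop:growth}.
Their time-one flows thus define an action $(\xi,p)\mapsto\xi\cdot p$ of the
vector group $\lt$.  This action preserves the components of $\mu$ orthogonal
to~$u$.

Theorem~\ref{thm:converge} says that the action is \emph{energy complete} in
the sense of Teleman~\cite{Teleman}, who proved a Hilbert-Mumford criterion
under this assumption.  We give the short argument for tori, which goes back in
the compact case to Atiyah~\cite{Atiyah}.

The derivative of $\xi\mapsto m(\xi\cdot p)$ is the symmetric form
$g(X_\eta,X_{\eta'})$, whose kernel is $\lt_p$.  So this map is the gradient of
a convex function $\Lambda$ on $\lt$, and $m$ is injective on the orbit
$\lt\cdot p$.  The asymptotic slopes
\begin{equation*}
  w_p(\xi)=\lim_{t\to\infty}\inp{m(t\xi\cdot p)}\xi\in(-\infty,\infty]
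\end{equation*}
of $\Lambda$ are unchanged if we move $p$ in its orbit.  Put
\begin{equation*}
  \Delta(p)=\{\,y\in\lt^*:\inp y\xi\leqslant w_p(\xi)\text{ for all }\xi\,\},
\end{equation*}
a closed convex set.  Let $\Delta^\circ(p)$ be the convex subset on which the
inequality is strict for all $\xi\notin\lt_p$.  Then
\begin{equation*}
  m(\lt\cdot p)=\Delta^\circ(p).
\end{equation*}
One inclusion is clear.  For the other, note that if $y\in\Delta^\circ(p)$ then
$\Lambda-y$ descends to $\lt/\lt_p$ and has positive asymptotic slope in every
direction, so it has a minimum.

\begin{lemma}
  \label{lem:HM}
  Each $y\in\Delta(p)$ is the value of $m$ at some point of the closure of
  $\lt\cdot p$.
\end{lemma}

\begin{proof}
  We use induction on $\dim\lt/\lt_p$.  We may assume that
  $y\notin\Delta^\circ(p)$, so $w_p(\xi)=\inp y\xi$ for some $\xi\notin\lt_p$.
  By Theorem~\ref{thm:converge}, $t\xi\cdot p$ converges to a point $p_1$ whose
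  stabiliser algebra contains $\lt_p$ and $\xi$.  It is enough to show that
  $y\in\Delta(p_1)$.

  Suppose that $w_{p_1}(\eta)<\inp y\eta$ for some $\eta$.  Then
  $t\eta\cdot p_1$ converges to a point $p_2$ with $\xi,\eta\in\lt_{p_2}$ and
  \begin{equation*}
    \inp{m(p_2)}\xi=\inp y\xi,\qquad\inp{m(p_2)}\eta<\inp y\eta.
  \end{equation*}
  Choose a holomorphic coordinate polydisc centred at $p_2$ on which
  $\exp\lt_{p_2}$ acts diagonally.  For $\zeta\in\lt_{p_2}$ the flow of
  $IX_\zeta$ multiplies the $j$th coordinate by $e^{t\alpha_j(\zeta)}$, where
  $\alpha_j$ is a real linear form.  Move $p$ in its orbit, first along $\eta$
  and then along $\xi$, so that the forward $\eta$-line of $p_1$ and the
  forward $\xi$-line of $p$ both lie in the polydisc.  If the $j$th coordinate
  of $p$ is non-zero, then either $\alpha_j(\xi)<0$, or $\alpha_j(\xi)=0$ and
  $p_1$ has the same coordinate, which forces $\alpha_j(\eta)<0$.  So for
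  $\zeta=\xi+\varepsilon\eta$ with $\varepsilon>0$ small, $t\zeta\cdot p$
  converges to $p_2$.  This gives
  $w_p(\zeta)=\inp{m(p_2)}\zeta<\inp y\zeta$, contrary to $y\in\Delta(p)$.
\end{proof}

Now suppose that $\lt_p=0$, so $m$ is a diffeomorphism of $\lt\cdot p$ onto the
open convex set $\Delta^\circ(p)$.  Let $e\in\lt^*$ be non-zero.  The points of
$\lt\cdot p$ lying over the line $\mu(p)+\R\,e\otimes u$ form a curve
\begin{equation}
  \label{eq:lift}
  c\colon(\sigma_-,\sigma_+)\to M,\qquad
  \mu(c(\sigma))=\mu(p)+\sigma\,e\otimes u.
\end{equation}
Choose $\xi_0$ with $\inp e{\xi_0}=1$, and let $X^\perp$ be the component of
$X_{\xi_0}$ orthogonal to the vectors $X_\eta$, $\eta\in\ker e$.  Then $c$ is
an integral curve of $I_uX^\perp/\abs{X^\perp}^2$.

\begin{proposition}
  \label{prop:lift}
  Suppose that $\sigma_+$ is finite, and that $\lt_z\cap\ker e=0$ at all points
  $z$ lying over $\mu(p)+\sigma_+e\otimes u$.  Then for some sequence
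  $\sigma_j\to\sigma_+$ the points $c(\sigma_j)$ converge to a point $z$ with
  $\lt_z\ne0$.
\end{proposition}

\begin{proof}
  The point $y=m(p)+\sigma_+e$ lies in $\Delta(p)$ but not in
  $\Delta^\circ(p)$.  By Lemma~\ref{lem:HM} there are $q_j\in\lt\cdot p$
  converging to a point $z$ with $m(z)=y$.  At $z$ the form
  $g(X_\eta,X_{\eta'})$ is positive definite on $\ker e$.  By the implicit
  function theorem we may move $q_j$ by elements of $\ker e$ tending to zero so
  that $m(q_j)$ agrees with $y$ on $\ker e$.  Then $q_j=c(\sigma_j)$ with
  $\sigma_j\to\sigma_+$.  If $\lt_z$ were zero, the same argument with $\lt$ in
  place of $\ker e$ would give $y\in\Delta^\circ(p)$.
\end{proof}

In particular, suppose that the closed segment from $x$ to $x+e\otimes u$
consists of regular values.  Then $\sigma_+>1$ for every $p\in\mu^{-1}(x)$, and
$p\mapsto c(1)$ is an equivariant diffeomorphism
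\begin{equation}
  \label{eq:diffeo}
  \mu^{-1}(x)\to\mu^{-1}(x+e\otimes u).
\end{equation}
Its inverse is obtained by reversing the segment.

\section{Topology}
\label{sec:topology}

\subsection{Surjectivity}

We shall pass from $M$ to $\mu^{-1}(x)$ one circle at a time.  The intermediate
quotients may be singular and may have unbounded curvature, so we work on level
sets inside $M$ and rely on Proposition~\ref{prop:lift}.

We assume for now that $M$ is complete with bounded curvature, and that $T$
acts with finite kernel and finitely many walls.  Any subtorus $S$ then has
finitely many walls, since these are obtained by restricting the walls of $T$.
Write $\mathfrak s$ for the Lie algebra of $S$ and $Z_S$ for the set on which
$\mu$ agrees with $x$ on $\mathfrak s$.  Say that $x$ is \emph{generic} for $S$
if its restriction to $\mathfrak s$ lies on no wall of~$S$.

\begin{lemma}
  \label{lem:step}
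  Let $S'\subset S$ be subtori of $T$ with $\dim S=\dim S'+1$, and suppose that
  $x$ is generic for both.  Then $H_T^*(Z_{S'})\to H_T^*(Z_S)$ is surjective.
  If $Z_{S'}$ is non-empty then so is $Z_S$.
\end{lemma}

\begin{proof}
  The set $Z=Z_{S'}$ is a closed submanifold on which $S'$ acts locally freely.
  Use the notation of \S\ref{sec:orbits} for the torus $S$, with
  $\ker e=\mathfrak s'$, and put
  \begin{equation*}
    \nu=\inp{\mu-x}{\xi_0}\colon Z\to\R^3.
  \end{equation*}
  Then $Z_S=\nu^{-1}(0)$, and the gradient of $\nu_a$ on $Z$ is $I_aX^\perp$.

  The field $X^\perp$ vanishes at $z\in Z$ exactly when a circle $H\subset S$
  fixes $z$.  In this case $\nu(z)$ is non-zero and is determined by the wall of
  $z$, so $\abs\nu$ takes finitely many values $0<r_1<\dots<r_l$ at such points.
  Near $z$ the zero set is $F\cap Z$, where $F$ is a component of the fixed set
  of $H$, of codimension $4d>0$ say.  As $F$ is hyperk\"ahler and $S'$ acts
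  locally freely, $F$ meets $Z$ transversely.  On $Z$ the function $\nu$ differs
  by a constant from $\inp\mu\xi$, where $\xi$ is a generator of $H$.  Hence
  $\sum u_a\nu_a$ has Hessian $I_u\nabla X_\xi$ on the normal bundle of
  $F\cap Z$, and this is non-degenerate.  It follows that
  $\abs\nu^2$ is a Morse-Bott function along $F\cap Z$.  Its negative bundle is
  $T$-equivariant, is complex of rank $d$, and has no non-zero vector fixed
  by~$H$.

  It also follows that each $z\in Z$ has a neighbourhood on which
  $\abs{X^\perp}^2\geqslant c\abs{\nu-\nu(z)}$; this is trivial if
  $X^\perp(z)\ne0$.  Under the downward gradient flow of $\abs\nu^2$, the value
  of $\nu$ moves along a straight line towards $0$, and the non-constant flow
  lines are pieces of the curves~\eqref{eq:lift}, which have speed
  $1/\abs{X^\perp}$.  So a piece of flow line that lies in this neighbourhood,
  and along which $\nu$ moves a distance $\varepsilon$, has length at most
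  $4\sqrt{\varepsilon/c}$.  As in~\cite{Lerman}, we conclude:
  \begin{equation}
    \label{eq:trap}
    \parbox{0.8\linewidth}{a flow line that starts sufficiently close to $z$,
    and along which $\nu$ changes sufficiently little, stays in any given
    neighbourhood of~$z$.}
  \end{equation}

  Every flow line now converges.  Indeed, consider the curve~\eqref{eq:lift}
  through a non-critical point $p$, with $u=-\nu(p)/\abs{\nu(p)}$.  If
  $\sigma_+>\abs{\nu(p)}$ it reaches $Z_S$.  Otherwise it accumulates at a zero
  of $X^\perp$ by Proposition~\ref{prop:lift}, and converges there
  by~\eqref{eq:trap}.

  Put $r_0=0$.  Let $C_i$ be the set of critical points of $\abs\nu^2$ with
  $\abs\nu=r_i$, so that $C_0=Z_S$, and let $W_i$ be the set of points whose
  limit lies in $C_i$.  The limiting value of $\abs\nu$ is upper
  semi-continuous, so $U_i=W_0\cup\dots\cup W_i$ is open and $W_i$ is closed in
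  $U_i$.  By~\eqref{eq:trap} the flow gives an equivariant deformation
  retraction of $W_i$ onto $C_i$.  Again by~\eqref{eq:trap}, for $i\geqslant1$
  the set $W_i$ agrees near $C_i$ with the local stable manifold.  Thus $W_i$ is
  a submanifold, and its normal bundle restricts on $C_i$ to the negative
  bundle.

  By Lemma~\ref{lem:AB} the Thom-Gysin sequence of $W_i\subset U_i$ breaks into
  short exact sequences
  \begin{equation}
    \label{eq:TG}
    0\to\prod_CH_T^{*-2d}(C)\to H_T^*(U_i)\to H_T^*(U_{i-1})\to0,
  \end{equation}
  where $C$ runs over the components of $C_i$ and $d$ depends on $C$.  Since
  $U_l=Z$ and $U_0$ retracts to $Z_S$, this proves surjectivity.  Finally $U_0$
  is dense in $Z$, because $W_i$ has positive codimension for $i\geqslant1$.
\end{proof}

\begin{theorem}
  \label{thm:main}
  Let $M$ be a complete connected hyperk\"ahler manifold of bounded curvature
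  and finite topological type, with an effective tri-Hamiltonian action of a
  torus $T$.  Then for every regular value $x$ of the moment map, the level set
  $\mu^{-1}(x)$ is non-empty and the Kirwan map
  \begin{equation*}
    \kappa\colon H_T^*(M,\mathbb Q)\to H^*(\mu^{-1}(x)/T,\mathbb Q)
  \end{equation*}
  is surjective.  Any two regular level sets are equivariantly diffeomorphic.
\end{theorem}

\begin{proof}
  We use only that the kernel and the number of walls are finite.

  Suppose first that $x$ is generic for a subtorus $S$ of positive dimension.
  We claim that it is generic for some $S'\subset S$ of codimension one.  A wall
  of $S$ is given by a subalgebra $\mathfrak h=\mathfrak s_q$ and the value of
  $\mu(q)$ on $\mathfrak h$.  Some component $\alpha\in\mathfrak h^*$ of
  $x-\mu(q)$ is non-zero.  Choose a non-zero rational $e\in\mathfrak s^*$ so
  that, for each wall, $e|_{\mathfrak h}\ne0$ if $\dim\mathfrak h=1$, and
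  $e|_{\mathfrak h}\notin\R\alpha$ if $\dim\mathfrak h\geqslant2$.  This
  excludes only finitely many proper subspaces.  Then $\mathfrak h\cap\ker e$ is
  either zero or not annihilated by $\alpha$, so we may take
  $\mathfrak s'=\ker e$.

  If $x$ is generic for $T$, we thus obtain a chain of subtori from $T$ down to
  the trivial group to which Lemma~\ref{lem:step} applies.  Hence
  $\mu^{-1}(x)$ is non-empty and $\kappa$ is surjective.

  Next we show that regular values are generic.  Suppose $x$ lies on the wall of
  $q$, and choose such a $q$ with $\dim\lt_q$ as large as possible.  Let $F$ be
  the component through $q$ of the fixed set of $H=\exp\lt_q$.  It is a complete
  totally geodesic hyperk\"ahler submanifold.  The torus $T/H$ acts on it with
  finite kernel, finitely many walls and moment map $\mu-\mu(q)$, and
  $x-\mu(q)$ is generic for this action.  By the previous paragraph
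  $x\in\mu(F)$, so $x$ is a critical value.

  The regular values therefore form the complement of finitely many affine
  subspaces of codimension at least three, which is open and connected.  The
  tensors $e\otimes u$ span $\lt^*\otimes\R^3$.  So any two regular values are
  joined by a polygonal path of regular values with edges of this form, and the
  last statement follows from~\eqref{eq:diffeo}.
\end{proof}

In particular the regular quotients are connected and have finite Betti
numbers.

\subsection{Modifications}

Let $M$ be as in Theorem~\ref{thm:main}, with $T=S^1$, and write $\lambda$ for
the generator of $H^2(BS^1)$.  Let $\varepsilon$ be a regular value, put
$Q=\mu^{-1}(\varepsilon)/S^1$, and let $\cK$ be the kernel of
$\kappa\colon H^*_{S^1}(M)\to H^*(Q)$.  For a component $F$ of the fixed set,
let $4d_F$ be its codimension.  By~\eqref{eq:TG}, $\cK$ is an iterated
extension of the modules $H^{*-2d_F}(F)[\lambda]$.  So multiplication by
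$\lambda$ is injective on $\cK$, and the Poincar\'e series of $\cK$ is
\begin{equation}
  \label{eq:kernel}
  P_t(\cK)=\frac1{1-t^2}\sum_Ft^{2d_F}P_t(F).
\end{equation}

Following~\cite{DS}, let the circle act on $M\times\HH=M\times\C^2$ with
weights $(-1,1)$ on the coordinates $(z,w)$.  The moment map is
\begin{equation*}
  \Phi(q,z,w)=\mu(q)-\bigl(\tfrac12(\abs z^2-\abs w^2),\,izw\bigr),
\end{equation*}
and the \emph{modification} of $M$ is $\Mmod=N/S^1$, where
$N=\Phi^{-1}(\varepsilon)$.  It is a hyperk\"ahler orbifold, and is a manifold
if the circle acts freely on $\mu^{-1}(\varepsilon)$.

\begin{theorem}
  \label{thm:mod}
  There is a ring isomorphism
  $H^*(\Mmod)\cong H^*_{S^1}(M)/\lambda\cK$, and
  \begin{equation}
    \label{eq:betti}
    P_t(\Mmod)=P_t(Q)+\sum_Ft^{2d_F}P_t(F).
  \end{equation}
\end{theorem}

\begin{proof}
  Theorem~\ref{thm:main} applies to $M\times\HH$, and shows that
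  $H^*_{S^1}(M)\to H^*(\Mmod)$ is onto.  Call its kernel $\cK'$.  The fixed
  components of $M\times\HH$ are the $F\times\{0\}$, of codimension
  $4(d_F+1)$, so \eqref{eq:kernel} gives $P_t(\cK')=t^2P_t(\cK)$.  This
  proves~\eqref{eq:betti}.  It also shows that $\cK'$ and $\lambda\cK$ have the
  same finite dimension in each degree, so it remains to check that
  $\lambda\cK\subset\cK'$.

  Every rotation of the complex structures on $\HH$ is induced by an isometry
  commuting with the circle.  We may therefore assume that the ray
  $\varepsilon+\R_{\geqslant0}(1,0,0)$ contains no critical value of $\mu$.
  Then the weight-one function $w\colon N\to\C$ is transverse to $0$.  Its zero
  set is
  \begin{equation*}
    D=\{\,(q,z,0):\mu(q)=\varepsilon+(\tfrac12\abs z^2,0,0)\,\},
  \end{equation*}
  which retracts equivariantly to $\mu^{-1}(\varepsilon)$
  by~\eqref{eq:diffeo}.  Thus any $a\in\cK$ vanishes on $D$.  Up to sign, the
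  restriction of $\lambda a$ to $N$ is the Gysin image of $a|_D$, so it is
  zero.
\end{proof}

If $M$ is simply connected, then $H^2_{S^1}(M)=H^2(M)\oplus\mathbb Q\lambda$
and $\cK$ is zero in degree~$0$.  So $b_2(\Mmod)=b_2(M)+1$, in agreement
with~\cite[\S4.2]{DS}.  If $M$ has no cohomology in odd degrees, then
$H^*_{S^1}(M)$ has Poincar\'e series $P_t(M)/(1-t^2)$, and we find
\begin{equation}
  \label{eq:formal}
  \begin{gathered}
    (1-t^2)P_t(Q)=P_t(M)-\sum_Ft^{2d_F}P_t(F),\\
    P_t(\Mmod)=P_t(M)+t^2P_t(Q).
  \end{gathered}
\end{equation}

\begin{remark}
  Iterated modifications, and the toric modifications of~\cite[\S5.5]{DS}, are
  torus quotients of $M\times\HH^k$.  Theorem~\ref{thm:main} therefore gives
  generators for their cohomology rings at regular levels, with no need to
  estimate the curvature of the intermediate spaces.
\end{remark}

\section{Examples}

\subsection{Toric hyperk\"ahler manifolds}

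For $M=\HH^n$, Theorem~\ref{thm:main} is the known surjectivity theorem for
toric hyperk\"ahler orbifolds~\cite{Konno,Fisher}.  Their modifications are
studied by Morse theory in~\cite[\S2.4.3]{Fisher-thesis}.

As a check on~\eqref{eq:formal}, take the Calabi metric on $T^*\mathbb P^2$,
which is asymptotically conical and has $P_t=1+t^2+t^4$.  A generic circle in
$\mathrm{PU}(3)$ fixes three points.  This gives $P_t(Q)=1+2t^2$ and
$P_t(\Mmod)=1+2t^2+3t^4$.  A circle with two equal weights fixes a point and a
copy of $T^*\mathbb P^1$, and then $P_t(Q)=1+t^2$ and
$P_t(\Mmod)=1+2t^2+2t^4$.  These are the two possibilities found
combinatorially in~\cite[\S5.3]{DS}.

\subsection{Nahm's equations}
\label{sec:nahm}

For a compact Lie group $G$, Kronheimer~\cite{Kronheimer} constructed a
complete hyperk\"ahler metric on $T^*G_\C$ as a quotient of the flat space of
quadruples $T_0,\dots,T_3\colon[0,1]\to\mathfrak g$.

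This metric has bounded curvature.  Indeed, the formulae of Gauss and O'Neill
express the curvature on unit vectors as a fixed combination of terms
$\inp a{\mathcal D^{-1}b}$.  Here $a$ and $b$ are pointwise Lie brackets of unit
vectors in $L^2$, so they are bounded in $L^1$, and
\begin{equation*}
  \mathcal D=-\Bigl(\frac d{dt}+\operatorname{ad}T_0\Bigr)^2
  -\sum_{i=1}^3(\operatorname{ad}T_i)^2
\end{equation*}
with Dirichlet boundary conditions.  By Kato's inequality the kernel of
$\mathcal D^{-1}$ is dominated by the Green function of $-d^2/dt^2$ on $[0,1]$,
which is at most~$\tfrac14$.

So Theorem~\ref{thm:main} applies to $T^*G_\C\times\HH^k$, for any torus in
$G\times G\times\mathrm{Sp}(k)$ acting with finite kernel.  For a circle acting
on $T^*G_\C$ by left translations there are no fixed points, so $\cK=0$.  Both
$Q$ and the modification considered in~\cite[\S5.4]{DS} then have the
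cohomology ring of $G/S^1$.

\subsection{Non-abelian groups}

The counterexamples of McGerty \& Nevins~\cite{MN2} are quotients of
$T^*\mathrm{SL}(k,\C)\times\HH^k$ by $\mathrm U(k)$, for $k\geqslant2$, where
the first factor carries Kronheimer's metric.  By \S\ref{sec:nahm} these
manifolds have bounded curvature, and they have finite topological type.  Thus
Theorem~\ref{thm:main} does not extend to non-abelian groups, although
Proposition~\ref{prop:growth} and Theorem~\ref{thm:converge} hold for each
one-parameter subgroup.

\begin{thebibliography}{99}

\bibitem{Atiyah}
M.~F. Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London Math.
Soc. \textbf{14} (1982), 1--15.

\bibitem{AB}
M.~F. Atiyah and R.~Bott, \emph{The Yang-Mills equations over Riemann
surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983),
523--615.

\bibitem{Bredon}
G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic
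Press, 1972.

\bibitem{DS}
A.~Dancer and A.~Swann, \emph{Modifying hyperk\"ahler manifolds with circle
symmetry}, Asian J. Math. \textbf{10} (2006), 815--826, arXiv:math/0510501.

\bibitem{Demailly}
J.-P. Demailly, \emph{Analytic methods in algebraic geometry}, International
Press, 2012.

\bibitem{Fisher}
J.~Fisher, \emph{Morse theory with the norm-square of a hyperk\"ahler moment
map}, Q. J. Math. \textbf{65} (2014), 149--173.

\bibitem{Fisher-thesis}
J.~Fisher, \emph{The topology and geometry of hyperk\"ahler quotients},
arXiv:1611.01996.

\bibitem{HKLR}
N.~J. Hitchin, A.~Karlhede, U.~Lindstr\"om and M.~Ro\v cek,
\emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. \textbf{108}
(1987), 535--589.

\bibitem{JKK}
L.~Jeffrey, Y.-H. Kiem and F.~Kirwan, \emph{On the cohomology of hyperk\"ahler
quotients}, Transform. Groups \textbf{14} (2009), 801--823.

\bibitem{Kirwan}
F.~C. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic
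geometry}, Princeton University Press, 1984.

\bibitem{Kiselman}
C.~O. Kiselman, \emph{The partial Legendre transformation for plurisubharmonic
functions}, Invent. Math. \textbf{49} (1978), 137--148.

\bibitem{Konno}
H.~Konno, \emph{Cohomology rings of toric hyperk\"ahler manifolds}, Internat.
J. Math. \textbf{11} (2000), 1001--1026.

\bibitem{Kronheimer}
P.~B. Kronheimer, \emph{A hyperk\"ahler structure on the cotangent bundle of a
complex Lie group}, arXiv:math/0409253.

\bibitem{Lerman}
E.~Lerman, \emph{Gradient flow of the norm squared of a moment map}, Enseign.
Math. \textbf{51} (2005), 117--127.

\bibitem{Liu}
G.~Liu, \emph{Three circle theorems on K\"ahler manifolds and applications},
arXiv:1308.0710.

\bibitem{Mann}
L.~N. Mann, \emph{Finite orbit structure on locally compact manifolds},
Michigan Math. J. \textbf{9} (1962), 87--92.

\bibitem{MN1}
K.~McGerty and T.~Nevins, \emph{Kirwan surjectivity for quiver varieties},
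Invent. Math. \textbf{212} (2018), 161--187.

\bibitem{MN2}
K.~McGerty and T.~Nevins, \emph{Counterexamples to hyperk\"ahler Kirwan
surjectivity}, preprint, 2019.

\bibitem{RWN}
J.~Ross and D.~Witt Nystr\"om, \emph{Analytic test configurations and geodesic
rays}, J. Symplectic Geom. \textbf{12} (2014), 125--169.

\bibitem{Teleman}
A.~Teleman, \emph{Symplectic stability, analytic stability in non-algebraic
complex geometry}, Internat. J. Math. \textbf{15} (2004), 183--209.

\end{thebibliography}

\end{document}
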